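# Thompson's group F is minimally almost convex for suitable generating sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\varepsilon>0$ we construct a finite generating set of Thompson's group $F$ whose convexity function is eventually at most $\varepsilon n$. In particular, $F$ is minimally almost convex for some generating set, which answers a question of Cleary, Hermiller, Stein and Taback. In the other direction, we extend the non-almost-convexity theorem of Horak, Stein and Taback to all generating sets satisfying a sign condition in the abelianization. We also show that two added generators always suffice to destroy minimal almost convexity.

## 1. Introduction

Let $S$ be a finite generating set of a group. We regard the Cayley graph, with edges from $g$ to $gs$, as a geodesic metric space with metric $d$. Write $|g|=d(1,g)$, and let $B(n)$ be the closed ball of radius $n$ about $1$. The *convexity function* $c_S(n)$ is the least number such that any two vertices $x,y\in B(n)$ with $d(x,y)\le2$ are joined in $B(n)$ by a path of at most that length. (An edge with both ends on the sphere is not in $B(n)$. The proofs of Theorems 1 and 3 also work if such edges are admitted.)

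Always $c_S(n)\le 2n$. The group is *almost convex* for $S$ if $c_S$ is bounded [C]. It is *minimally almost convex* (MAC) for $S$ if $c_S(n)\le 2n-1$ for all large $n$ [K].

**Previous results.** Let $F=\langle x_0,x_1,\dots\mid x_i^{-1}x_jx_i=x_{j+1}\ (i<j)\rangle$.

- For $\{x_0,x_1\}$, Cleary and Taback [CT] showed that $F$ is not almost convex, and Belk and Bux [BB] showed that it is not MAC.
- Horak, Stein and Taback [HST1] showed that $F$ is not almost convex for $\{x_0,\dots,x_n\}$.
- In [HST2] they showed that $F$ is not almost convex for any finite generating subset of $\{x_0,x_1,\dots\}$, and not MAC if the subset contains $x_1$. (Conjugating by a power of $x_0$ removes the hypothesis on $x_1$.)

These are the strongest results I know of. For all these generating sets, $c_S(n)=2n$ infinitely often. Cleary, Hermiller, Stein and Taback [CHST, §2.3] asked whether $F$ is MAC for some generating set.

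**New results.** The main theorem answers this question, with a much stronger bound than $2n-1$.

**Theorem 1.** *For every $\varepsilon>0$ and every finite $A\subset F$, there is a finite generating set $S\supset A$ of $F$ such that $c_S(n)\le\varepsilon n$ for all large $n$. In particular, $F$ is minimally almost convex for some finite generating set.*

We also extend the negative results. Identify the abelianization of $F$ with $\mathbb Z^2$ by the homomorphism $(a,b)$ that sends $x_0$ to $(-1,-1)$ and $x_i$ to $(0,-1)$ for $i\ge1$.

**Theorem 2.** *Let $S$ be a finite generating set of $F$ in which every $s$ with $a(s)\ne0$ satisfies $a(s)b(s)>0$. Then $\limsup c_S(n)/n>0$, so $F$ is not almost convex for $S$. The same holds with $a$ and $b$ interchanged.*

This covers every finite generating set consisting of positive words in the $x_i$, even after each word is multiplied by an arbitrary element of $[F,F]$. The sets of [HST2] are the case of words of length one. It also covers every generating pair $\{g,h\}$ with $a(g)b(g)>0$, since a determinant of $\pm1$ forces $a(h)b(h)\ge0$. In particular it covers every generating pair containing $x_0$.

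**Theorem 3.** *Every finite generating set of $F$ can be enlarged by at most two elements to one for which $F$ is not MAC.*

By Theorems 1 and 3, $F$ is an increasing union of finite generating sets for which it is alternately MAC and not MAC. Whether $F$ is almost convex for some generating set is not decided here: the set in Theorem 1 depends on $\varepsilon$.

**Method.** We put a cost on paths in the 1-skeleton of the Stein–Farley complex [St, Fa]. Subdivision points are stored in numbered registers, and using register $i$ costs $i^\theta$ for a small $\theta>0$. This resembles the hierarchical memory model of [AACS]. Two paths can then be run side by side at almost no extra cost. This lets us deform one nearly shortest path into another, one subinterval at a time. The set $S$ is a large ball for the resulting metric.

## 2. States and forests

A *state* is an increasing piecewise linear homeomorphism $f:[0,k]\to[0,1]$, for an integer $k\ge1$, with finitely many breakpoints, all dyadic, and with slopes that are powers of $2$. The states with $k=1$ form $F$, which acts on all states by post-composition.

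The *visible points* of $f$ are $f(1),\dots,f(k-1)$. The *merge* at $f(i)$ replaces $f$ by $f\circ\mu$, where $\mu:[0,k-1]\to[0,k]$ has slope $2$ on $[i-1,i]$ and slope $1$ elsewhere. The inverse move is a *split*. For either move, $f(i)$ is the *pivot* and $f(i\pm1)$ are its *neighbours*. The move *involves* these three points.

Splits turn any state into the linear map $[0,N]\to[0,1]$, for every large power $N$ of $2$. So finitely many states can be encoded simultaneously as ordered binary forests with leaves $[0,1],\dots,[N-1,N]$. Every such forest encodes a state, and trees encode elements of $F$. A merge adds a root caret and a split removes one.

Let $z$ be a forest on an interval $I$ with integer ends. The *keys* of $I$ are the integers in its interior. A key is *visible* if it separates two trees, and *hidden* otherwise. A hidden key $v$ separates the two subtrees of a unique caret. The union of the leaves below that caret is the *arc* $z(v)$.

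A forest is determined by its arcs. A merge at $v$ gives $v$ the arc bounded by its neighbours. A split at $v$ erases $z(v)$, and is possible exactly when each end of $z(v)$ is visible or is an end of $I$. Neither move changes any other arc.

Call $v$ an *ancestor* of $p$ in $z$ if $p$ lies in the interior of $z(v)$. A hidden key is its own ancestor, and a visible key has no ancestors. Hence:

> $(*)$ Suppose a path begins or ends at $z$, and $p$ is visible at some time on it. Then every ancestor of $p$ in $z$ is the pivot of a move of the path, and so is also visible at some time.

For a subinterval $I'$ with integer ends, the *restriction* $z|I'$ gives each hidden key $v$ of $I'$ the arc $z(v)\cap I'$. A move restricts to a move if its pivot is a key of $I'$, and otherwise it leaves the restriction unchanged. Building $z$ by merges shows that $z|I'$ is a forest. The restriction of a tree is a tree.

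A set $Q$ of keys divides $I$ into closed *$Q$-intervals*. The forest $z^Q$, called *$z$ cut along $Q$*, is the juxtaposition of the restrictions of $z$ to these intervals. If a split at $v$ is possible, its result is $z^{\{v\}}$.

For a forest $z$ on $[0,N]$, let $\bar z\in F$ be the element obtained by merging all visible keys from left to right.

## 3. A weighted metric

Fix $0<\theta\le1$. A *marking* of a state or forest assigns distinct positive integer *labels* to its visible points. The two ends of the interval carry no labels.

A *move* between marked states is one of the following:

- a merge or split, during which only the involved points may change label;
- a *relabelling* of one visible point, which is then the pivot and the only involved point.

The *rank* of a move is the largest label carried by an involved point just before or just after it. The *cost* of the move is $(\text{rank})^\theta\ge1$. Write $\|\gamma\|$ for the total cost of a path $\gamma$. Reversing a path preserves its cost.

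An *$H$-path* is a path whose labels are all at most $H$. For $H\ge3$ and $g,g'\in F$, let $\rho_H(g,g')$ be the least cost of an $H$-path from $g$ to $g'$. It is finite by the next lemma, so $\rho_H$ is a left-invariant metric on $F$ with finite balls.

**Lemma 3.1.** *Put $C=72$. If $g,g'\in F$ are joined by at most $k$ merges and splits, then $\rho_H(g,g')\le Ck$ for all $H\ge3$ and all $\theta$.*

*Proof.* Encode the path by forests, and let $U$ be the set of keys visible at some time. Then $|U|\le k$. By $(*)$, we can split the keys of $U$ from the top down in the tree of $g$, and also in the tree of $g'$. The results agree, because the other arcs never change.

So $g^{-1}g'$ has a tree pair diagram with at most $k$ carets in each tree. Such an element has length at most $4k$ in $\{x_0,x_1\}$ ([CHST, Lemma 3.3]; see also [BCS]). Each of $x_0^{\pm1},x_1^{\pm1}$ has a diagram with at most three carets in each tree. It is therefore realized by at most six moves of rank at most $3$, at cost at most $18$. ∎

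**Lemma 3.2.** *Given $\theta$, $\delta>0$ and an integer $M\ge1$, there is $H\ge3$ with $\rho_H\le(1+\delta)\rho_{MH}$.*

*Proof.* Choose an integer $r$ with $73/(r(1-2^{-\theta}))\le\delta$, and let $H$ be a large power of $2$. Let $\gamma$ be an $MH$-path between elements of $F$, and let $E(h)$ be the number of its moves of rank greater than $h$. Summing a geometric series for each move gives
$$\sum_{h\in\{H/8,\,H/16,\,\dots,\,H/2^{r+2}\}}h^\theta E(h)\le\frac{\|\gamma\|}{1-2^{-\theta}}.$$
So one of these $r$ values of $h$ satisfies $73h^\theta E(h)\le\delta\|\gamma\|$. Divide $\gamma$ into consecutive *phases*, each containing at most $h$ moves of rank greater than $h$. This can be done with at most $E(h)/h$ junctions between phases.

Call a point *idle* in a phase if it is visible at the start of the phase and is involved in none of its moves. Consider a maximal run of consecutive idle points and the two points flanking it. Neither flanking point is merged during the phase, and no pivot lies strictly between them, because the first such move would involve an idle point. So the moves of the phase can equally be performed on the state in which all idle points have already been merged. Modify each phase in this way.

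Every label in a modified phase is carried by an involved point just before or just after one of its moves. Each move accounts for at most five labels. So the phase uses at most $h+5h$ different labels. Renumber them $1,2,\dots$ in increasing order. No label increases, so the cost does not increase, and all labels are now at most $6h\le H$. The initial and final states of $\gamma$ are unaffected, since they have no visible points.

It remains to reconnect the phases. At a junction, merge all remaining visible points in each of the two modified states. This costs at most $2\cdot6h(6h)^\theta\le72h^{1+\theta}$. The two resulting elements of $F$ each arise from the original junction state by at most $MH$ merges. By Lemma 3.1, their $\rho_H$-distance is at most
$$2CMH\le 2^{r+3}CMh\le h^{1+\theta},$$
provided $H$ is large in terms of $r,M,\theta$. The total added cost is at most $73h^{1+\theta}E(h)/h\le\delta\|\gamma\|$. ∎

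**Lemma 3.3.** *Fix $\theta$, $H\ge3$ and $\delta>0$. For all large $R$, the finite set $S=\{s\in F:\rho_H(1,s)\le R\}$ generates $F$, and its word metric satisfies*
$$\rho_H\le Rd\le(1+\delta)\rho_H+R.\tag{1}$$

*Proof.* The first inequality is the triangle inequality. For the second, note that each move of an $H$-path costs at most $H$. Each of its states is joined to an element of $F$ by merges of total cost at most $H^2$. Cut a cheapest path into pieces of cost at most $R-2H^2$, all but the last costing at least $R-3H^2$. Each piece yields an element of $S$, so $d\le\rho_H/(R-3H^2)+1$. ∎

## 4. Cutting and gluing paths

For a marked path $\gamma$ of forests, let $\|\gamma\|_I$ be the total cost of the moves whose pivot is a key of $I$.

**Lemma 4.1.** *The restriction of an $H$-path $\gamma$ to $I$ can be marked as a $3H$-path of cost at most $3^\theta\|\gamma\|_I$.*

*Proof.* At each time, give the first visible key of $I$ the label $1$, and the last, if different, the label $2$. Triple the labels of the other visible keys of $I$.

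A move whose pivot is not a key of $I$ involves no key of $I$ except possibly the first or last visible one. So it now changes nothing. Any other move changes the status of being first or last only for points that it involves. It is therefore a legal move, and its rank has at most tripled. ∎

**Lemma 4.2.** *Let $o$ be a tree on $[p_-,p_+]$ and let $p$ be a key. Let $\alpha,\beta$ be $H$-paths on $[p_-,p]$ and $[p,p_+]$ that end at the restrictions of $o$. Suppose that every ancestor of $p$ in $o$, other than $p$, is visible at some time on $\alpha$ or $\beta$.*

*Then there is a $5H$-path from the juxtaposition of their initial forests to $o$, of cost at most $5^\theta(\|\alpha\|+\|\beta\|)+5H$. Every key visible at some time on $\alpha$ or $\beta$ is visible at some time on this path.*

*Proof.* List the ancestors of $p$ in $o$ as $p=v_0,v_1,\dots,v_m$, so that the arcs $K_i=o(v_i)$ increase. Let $u_1>\dots>u_r$ be the ancestors to the left of $p$, and put $u_{r+1}=p_-$. The left end of $K_0$ is $u_1$. If $v_i=u_k$, then $K_i$ is obtained from $K_{i-1}$ by moving its left end from $u_k$ to $u_{k+1}$.

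In $o|[p_-,p]$, the arc of $u_k$ is $[u_{k+1},p]$. By hypothesis, $\alpha$ contains a last merge $\mu_k$ at $u_k$. This merge creates that arc, and afterwards no key inside the arc is a pivot. Therefore these merges occur in order:
$$\alpha=\alpha_0\,\mu_1\,\alpha_1\cdots\mu_r\,\alpha_r.$$
At the end of $\alpha_0$, the keys strictly between $u_1$ and $p$ have their final arcs. At the time of $\mu_k$, so do the keys strictly between $u_{k+1}$ and $u_k$. None of these keys is an ancestor of $p$ in $o$, so these final arcs are their arcs in $o$.

For $1\le k<r$, all pivots of $\alpha_k$ are at most $u_{k+1}$, and $u_{k+1}$ is visible at the start and the end of $\alpha_k$. Let $\alpha_k'$ be the restriction of $\alpha_k$ to $[p_-,u_{k+1}]$, this time *keeping the original labels*. A move with pivot $u_{k+1}$ becomes a relabelling of its left neighbour, or disappears. No rank increases. If $r\ge1$, then $\alpha_r$ is empty, and we let $\alpha_r'$ be empty. Decompose $\beta$ symmetrically.

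Now form the following path.

1. Run $\alpha_0$, then $\beta_0$, and then merge at $p$.
2. For $i=1,\dots,m$, merge at $v_i$. Follow this merge by $\alpha_k'$ if $v_i=u_k$, and by the corresponding piece of $\beta$ if $v_i>p$.

By induction, the merge at $v_i$ completes the subtree of $o$ on $K_i$. Indeed, suppose $v_i=u_k$. Then the forest to the left of $u_k$ is that of $\alpha$ just before $\mu_k$. So the neighbours of $u_k$ are $u_{k+1}$ and the right end of $K_{i-1}$, as required. The case $v_i>p$ is symmetric. Thus the path ends at $o$. The assertion about visible keys is immediate from the construction.

To mark the path, replace each label $j$ coming from $\alpha$ by $5j$, and each label $j$ coming from $\beta$ by $5j-1$. Give $p$ the label $1$. From the merge at $p$ onward, give the left and right ends of the current $K_i$ the labels $2$ and $3$ instead, whenever they are keys. These labels are assigned by the merge creating $K_i$, which involves both points. So all moves are legal.

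The merge at $p$ costs at most $5H$. Every other move comes from its own move of $\alpha$ or $\beta$, and has at most five times the rank of that move. ∎

**Proposition 4.3.** *Let $o$ be a tree on $[0,N]$, let $Q$ be a set of at most $q$ keys, and put $M=3\cdot5^q$. For each $Q$-interval $I$, let $\gamma_I$ be an $H$-path of forests on $[0,N]$ ending at $o$. Assume:*

> (V) *Every key of $I$ that is an ancestor in $o$ of a point of $Q$ is visible at some time on $\gamma_I$.*

*Let $z$ be the juxtaposition of the forests $\gamma_I(0)|I$. Then*
$$\rho_{MH}(\bar z,o)\le M^\theta\sum_I\|\gamma_I\|_I+O_{q,H}(1).$$

*Proof.* Restrict each $\gamma_I$ to $I$ by Lemma 4.1. Glue the restrictions from left to right by Lemma 4.2, applied to the restrictions of $o$ to initial intervals.

An ancestor in a restriction of $o$ is an ancestor in $o$. Points of $Q$ that have already been glued are visible at the start of the glued path. Together with (V) and the last assertion of Lemma 4.2, this verifies the hypothesis at each step. Finally, passing from $\bar z$ to $z$ costs at most $(MH)^2$. ∎

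By $(*)$, condition (V) holds for $I$ whenever each point of $Q$ is visible at some time on $\gamma_I$.

## 5. Proof of Theorem 1

### 5.1. Set-up

We may assume $\varepsilon\le1$. Put
$$q=800C+4,\qquad M=3\cdot5^q,\qquad \eta=\frac{\varepsilon}{2q},\qquad\delta=\frac{\eta}{10^4}.$$
Choose $\theta$ with $M^\theta\le1+\delta$. Choose $H$ by Lemma 3.2, and write $\rho=\rho_H$. Choose $R$ and $S$ by Lemma 3.3, with $R$ so large that $A\subset S$. From now on $n$ is large, and $O(1)$ denotes a quantity bounded in terms of these constants. Put
$$\Lambda=R(n+2),\qquad J=\eta\Lambda,\qquad L=\lceil J/(200C)\rceil.$$

Let $x,y\in B(n)$ be vertices with $d(x,y)\le2$. We may assume $|x|\ge n-1$, since otherwise a geodesic from $x$ to $y$ lies in $B(n)$.

Take a geodesic from $x$ to $1$, and replace each edge by an $H$-path of cost at most $R$. Call the result $\sigma$. Define $\sigma'$ in the same way from a geodesic from $x$ to $y$ followed by a geodesic from $y$ to $1$. By (1),
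$$(1-2\delta)\Lambda\le\rho(x,1)\le\|\sigma\|,\|\sigma'\|\le\Lambda.\tag{2}$$
Encode both paths by forests on one interval $[0,N]$, and let $o$ be the tree of the identity.

Suppose that the paths $\gamma_I$ in Proposition 4.3 are terminal segments of $\sigma$ or $\sigma'$. Then $\sum_I\|\gamma_I\|_I\le2\Lambda$. Since $(1+\delta)^2\le1+3\delta$, the proposition and Lemma 3.2 give
$$\rho(\bar z,1)\le\sum_I\|\gamma_I\|_I+7\delta\Lambda.\tag{3}$$
For reversed initial segments, the same estimate holds with $x$ in place of $1$.

Let $T$ and $T'$ be the last times at which $\sigma$ and $\sigma'$, respectively, have spent cost at most $J$. Call the times and moves up to then *early*. Each early part has cost between $J-H$ and $J$, and so has at most $J$ moves.

Call a forest $z$ *good* if it has at most $3H+q$ visible keys and $\rho(\bar z,1)\le\Lambda-J/10$. In §§5.2–5.5 we prove the following.

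**Claim.** *There is a sequence of at most $6q$ good forests from $\sigma(T)$ to $\sigma'(T')$ in which consecutive forests are at most $2L$ merges and splits apart.*

### 5.2. The two paths distribute their cost alike

Call a key *live* if it is visible on $\sigma$ at some time $\ge T$ and on $\sigma'$ at some time $\ge T'$. By $(*)$, the ancestors in $o$ of a live key are live.

Let $p$ be live, and choose times $t,t'$ such that $p$ is visible in $\sigma(t)$ and $\sigma'(t')$. Let $z$ be the juxtaposition of $\sigma(t)|[0,p]$ and $\sigma'(t')|[p,N]$. Apply (3) with $Q=\{p\}$, once towards $1$ and once towards $x$. With (2), this gives
$$(1-2\delta)\Lambda\le\|\sigma\|_{[0,p]}+\|\sigma'\|_{[p,N]}+14\delta\Lambda.$$
Since $\|\sigma'\|\le\Lambda$, the cost of $\sigma'$ at pivots $\le p$ exceeds the cost of $\sigma$ at pivots $<p$ by at most $16\delta\Lambda$. The same holds with the two paths interchanged.

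Hence their costs at pivots $<p$ differ by at most $16\delta\Lambda$, and so do their costs at pivots $\le p$. These statements also hold for $p=0$ and, by (2), for $p=N$. As $32\delta\Lambda<J/100$, we obtain:

**(B1)** On either path, the moves with a given live pivot cost at most $J/100$ in total.

**(B2)** If each end of $I$ is live or lies in $\{0,N\}$, then $\big|\|\sigma\|_I-\|\sigma'\|_I\big|\le J/100$.

### 5.3. Where to cut

Let $v$ be a median of the pivots of the early moves of $\sigma$, weighted by cost. Thus $v$ is visible at an early time of $\sigma$, and the early moves of $\sigma$ on each side of $v$ cost at most $J/2$.

If $v$ is live, put $P=\{v\}$. Otherwise, let $I_0=[p,p']$, where $p<v<p'$ are the nearest points that are live or lie in $\{0,N\}$. In that case put $P=\{p,p'\}\setminus\{0,N\}$. We need two facts.

**(P1)** Each point of $P$ is visible at an early time of $\sigma$ or $\sigma'$.

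**(P2)** If $v$ is not live, then $\|\sigma\|_{I_0},\|\sigma'\|_{I_0}\le2J$.

If $v$ is live there is nothing to prove. Otherwise, let $u$ be the root key of the tree $o|I_0$, so that $o(u)\supset I_0$. The key $u$ is not live. So on one of the two paths it is hidden, with arc $o(u)$, from the end of the early part onward.

All keys inside $o(u)$ stay hidden during that period. The points of $P$ are live, so $o(u)=I_0$. Moreover, all moves of this path with pivot inside $I_0$ are early. With (B2), this proves (P2).

The two early parts together form a path through $x$. On it, the arc $I_0$ is present at one time, and absent when $v$ is visible. So an early move creates or erases this arc. The points of $P$ are visible at that move, which proves (P1).

### 5.4. Inserting the cuts

We join $z=\sigma(T)$ to $z^P$. First observe that $z^Q$ is good whenever $Q$ consists of at most $q$ keys, each visible on $\sigma$ at some time $\ge T$. Indeed, take every $\gamma_I$ in (3) to be the part of $\sigma$ from time $T$ onward. This gives
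$$\rho(\overline{z^Q},1)\le\Lambda-(J-H)+7\delta\Lambda\le\Lambda-J/10.$$

We insert the points of $P$ one at a time. Let $P_0$ be the set already inserted and let $p$ be the next point. We may assume that $p$ is hidden in $z$. By (P1), $p$ is visible in a forest at most $2J$ moves from $z$. By $(*)$, it therefore has $D\le2J$ ancestors in $z$. List them as $w_0,\dots,w_{D-1}=p$, with decreasing arcs. The ends of $z(w_{j+1})$ are $w_j$ and one end of $z(w_j)$.

Put $m=\lfloor(D-1)/L\rfloor\le400C$. For $0\le i\le m$, let $Q_i$ consist of $P_0$ and all keys that are ends of $z(w_0),z(w_L),\dots,z(w_{iL})$. Consider the forests obtained by cutting $z$ along
$$Q_0,\ Q_1,\ \dots,\ Q_m,\ Q_m\cup\{p\},\ Q_{m-1}\cup\{p\},\ \dots,\ Q_0\cup\{p\}.$$
Since $z(w_0)$ is the arc of a root, the first forest is $z^{P_0}$ and the last is $z^{P_0\cup\{p\}}$.

Each set in this list has at most $2(m+1)+2\le q$ elements. Each element lies in $P$, is visible in $z$, or is an ancestor of $p$ in $z$. By $(*)$, each is visible on $\sigma$ at some time $\ge T$. So all these forests are good.

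Two consecutive sets have the form $Q\subset Q'$, in one order or the other. For some $i$, the set $Q$ contains those ends of $z(w_{iL})$ that are keys, and
$$Q'\subset Q'':=Q\cup\{w_j: iL\le j<\min((i+1)L,D)\}.$$
From either $z^Q$ or $z^{Q'}$, we reach $z^{Q''}$ by splitting these $w_j$ in order, skipping those already visible. Each split is possible: when its turn comes, each end of $z(w_j)$ is visible or lies in $\{0,N\}$, and so the same holds for its truncated arc. Thus $z^Q$ and $z^{Q'}$ are at most $2L$ moves apart.

This joins $\sigma(T)$ to $\sigma(T)^P$ by at most $2q$ good forests. The same argument joins $\sigma'(T')$ to $\sigma'(T')^P$.

### 5.5. Changing from one path to the other

There are at most three $P$-intervals. For each of them, say $I$, choose a path $\sigma_I\in\{\sigma,\sigma'\}$ and a time $t_I$ on it. We require $t_I$ to be early unless $I=I_0$. Let $z$ be the juxtaposition of the forests $\sigma_I(t_I)|I$. The *credit* of $I$ is the cost that $\sigma_I$ has spent up to time $t_I$ on moves whose pivot is a key of $I$.

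The terminal segments starting at the times $t_I$ satisfy (V). This is because the ancestors in $o$ of points of $P$ are live, and $I_0$ has no live keys. By (3) and (B2),
$$\rho(\bar z,1)\le\Lambda+4J/100-(\text{total credit}).$$
Also, $z$ has at most $3H+2$ visible keys. So $z$ is good whenever some interval has credit at least $J/5$.

Call a $P$-interval *rich* for one of the two paths if the early moves of that path with pivot inside it cost at least $J/5$. By (B1), the early costs of each path inside the $P$-intervals sum to at least $J-H-2J/100\ge0.97J$. So each path has a rich interval.

To *switch* an interval $I$, run $\sigma|I$ backwards from time $T$ to time $0$, and then run $\sigma'|I$ forwards to time $T'$. The other intervals stay unchanged meanwhile. We start from $\sigma(T)^P$.

*Case 1: some $I$ is rich for $\sigma$ and some $I'\ne I$ is rich for $\sigma'$.* First switch all intervals other than $I$, and then switch $I$. During the first stage $I$ has credit at least $J/5$. During the second stage $I'$ does.

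*Case 2: otherwise.* Then both paths have the same unique rich interval. The early cost of $\sigma$ inside it exceeds $0.97J-2J/5>J/2$. By the choice of $v$, this interval contains $v$ in its interior. So $v$ is not live, and the interval is $I_0$.

Switch the other intervals. Then run $\sigma|I_0$ *forwards* to its end $o|I_0$, and run $\sigma'|I_0$ backwards from there to time $T'$. Throughout, $I_0$ has credit at least $J/5$.

In both cases we reach $\sigma'(T')^P$ through good forests. Switching takes at most $2J$ moves in total. By (P2), the last stage of Case 2 takes at most $4J$. Keeping every $L$-th forest and the last one leaves at most $1200C+2\le2q$ forests. Together with §5.4, this proves the Claim.

### 5.6. Back to the Cayley graph

Let $z,z'$ be consecutive forests in the Claim. By Lemma 3.1,
$$\rho(\bar z,\bar z')\le C\big(2L+2(3H+q)\big)\le J/50.$$
Join $\bar z$ to $\bar z'$ by a geodesic in the Cayley graph. By (1), every point $w$ of this geodesic satisfies
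$$R\,d(w,1)\le(1+\delta)\Big(\Lambda-\frac J{10}+\frac J{50}\Big)+2R\le\Lambda-\frac J{20}.$$
Since $Rn=\Lambda-2R$, these geodesics lie in $B(n)$, at a distance from the sphere that tends to infinity with $n$.

The element $\overline{\sigma(T)}$ is within distance $O(1)$ of a vertex $x'$ on the chosen geodesic from $x$ to $1$ with $\rho(x,x')\le J$. Follow that geodesic from $x$ to $x'$, and then a geodesic to $\overline{\sigma(T)}$. This path lies in $B(n)$ and, by (1), has length at most $2J/R+O(1)$. The same applies to $y$ and $\overline{\sigma'(T')}$.

We have joined $x$ to $y$ in $B(n)$ by a path of length at most
$$\Big(4+\frac{6q}{25}\Big)\frac JR+O(1)\le(4+q)\eta(n+2)+O(1)\le2q\eta n=\varepsilon n.$$
This proves Theorem 1. ∎

## 6. Lower bounds

We now use the standard action of $F$ on the line [BB, Remark 1.8]. In this model, $F$ is the group, under composition, of piecewise linear homeomorphisms of $\mathbb R$ that have finitely many breakpoints, all dyadic, have slopes that are powers of $2$, and are integer translations near $\pm\infty$. With $x_0(\tau)=\tau-1$, an element $g$ is translation by $a(g)$ near $-\infty$ and by $b(g)$ near $+\infty$.

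**Lemma 6.1.** *Suppose that all breakpoints of elements of $S^{\pm1}$ lie in $[-r,r]$. Let $g\in F$, $s\in S^{\pm1}$ and $Z\in\mathbb R$.*

1. *If exactly one of $g^{-1},(gs)^{-1}$ has a breakpoint in $[Z,\infty)$, then $b\ge Z-r$ at one of $g,gs$.*
2. *If exactly one of them has a breakpoint in $(-\infty,Z]$, then $a\le Z+r$ at one of $g,gs$.*

*In either case, $s$ is not a translation.*

*Proof.* In the first case we may assume that $g^{-1}$ has no such breakpoint. Then $g^{-1}$ is translation by $-b(g)$ near $[Z,\infty)$. If $Z'\ge Z$ is a breakpoint of $s^{-1}g^{-1}$, then $Z'-b(g)$ is a breakpoint of $s^{-1}$, and so is at most $r$. The second case is symmetric. ∎

### Proof of Theorem 2

The use of a generator of extreme exponent follows the treatment of Baumslag–Solitar groups by Miller and Shapiro [MS]. Conjugation by $\tau\mapsto-\tau$ replaces $(a,b)$ by $(-b,-a)$, so it suffices to prove the first statement. Fix $r>0$ as in Lemma 6.1.

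Let $m=\max b(S^{\pm1})>0$, and choose $t\in S^{\pm1}$ with $b(t)=-m$. By hypothesis, $a(t)\le0$. Among the elements of $S^{\pm1}$ with $a>0$, let $s$ minimize $(1+b/m)/a$, and call the minimum $\lambda$. By hypothesis $b(s)>0$, so $\lambda>0$. The homomorphism $\varphi=\lambda a-b/m$ is at most $1$ on $S^{\pm1}$. Hence $\varphi(g)\le|g|$ for all $g\in F$.

Choose a compactly supported $\gamma\in F$ and a point $\xi<-r$ as follows.

- If $a(t)<0$, take $\gamma\ne1$ supported in $(-\infty,-r)$, and let $\xi$ be its least breakpoint. Then $t^k\gamma$ has a breakpoint at $\xi$ whose image is less than $-k$.
- If $a(t)=0$, let $\zeta$ be the largest fixed point of $t$. The right slope of $t$ at $\zeta$ is at most $1/2$. Take $\gamma$ with $\xi:=\gamma^{-1}(\zeta)<-r$. Then the right slope of $t^k\gamma$ at $\xi$ is $O(2^{-k})$.

For $w\in F$, the breakpoints of $w^{-1}$ and the logarithms of the slopes of $w$ are $O(|w|+1)$ in absolute value. So there is $\kappa>0$ such that, for large $k$:

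> $(\dagger)$ If $|w|\le\kappa k$, then no map $\tau\mapsto w(\tau+\text{const})$ agrees with $t^k\gamma$ near $\xi$.

Take $k$ large and divisible by $b(s)$. Put $l=km/b(s)$ and $o=t^k\gamma s^l$. Then $b(o)=0$. We claim that
$$|w|\le\kappa k\ \text{ and }\ b(w)\ge0\quad\Longrightarrow\quad d(w,o)\ge k+l.\tag{4}$$

Near $\xi'=\xi-la(s)$, the map $s^l$ is translation by $la(s)$. By $(\dagger)$, the element $u=w^{-1}o$ is not a translation near $\xi'$. So its least breakpoint is at most $\xi'$. Therefore $u^{-1}$ has a breakpoint that is at most
$$\xi'+a(u)=\xi+ka(t)-a(w).$$
Apply Lemma 6.1 along a geodesic from $1$ to $u$, and translate by $w$. We find a vertex $g$ on a geodesic from $w$ to $o$ with $a(g)\le\xi+ka(t)+r<ka(t)$. Hence
$$d(w,o)\ge\frac{b(w)-b(g)}m+\varphi(g^{-1}o)\ge\lambda\big(a(o)-a(g)\big)\ge\lambda la(s)=l+k.$$
This proves (4).

Fix an integer $Z>r$ to the right of the support of $\gamma$, and fix $\beta\ne1$ supported in $[Z,Z+1]$. The element $o$ is the identity on $[Z,\infty)$, so it commutes with $\beta$. Put
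$$j=|\beta|+|\gamma|+1,\qquad x=t^j,\qquad y=\beta t^j,\qquad n=k+l-1.$$
We have $x^{-1}o=t^{k-j}\gamma s^l$ and $y^{-1}o=t^{k-j}\gamma s^l\beta^{-1}$. So $x$ and $y$ lie in the ball $oB(n)$. Their distance $D$ is independent of $k$.

The map $y^{-1}$ has a breakpoint in $[Z,\infty)$, and $x^{-1}$ has none. By Lemma 6.1, every path from $x$ to $y$ contains a vertex $w$ with $b(w)>0$. If the path lies in $oB(n)$, then (4) forces $|w|>\kappa k$.

On the other hand, a geodesic from $x$ to $y$ lies in $oB(n+D)$. Push it inward one level at a time, for $i=D-1,\dots,0$. A vertex of the path at distance $n+i+1$ from $o$ has both of its path-neighbours in $oB(n+i)$. Replace the two edges at that vertex by a path in $oB(n+i)$ of length at most $c_S(n+i)$.

The final path lies in $oB(n)$, and within distance $\sum_{i<D}c_S(n+i)$ of the original geodesic. Thus
$$\sum_{i=0}^{D-1}c_S(n+i)\ge\kappa k-j-D.$$
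Since $n\le(1+m)k$, it follows that $\limsup c_S(n)/n>0$. ∎

### Proof of Theorem 3

The four-stage argument below follows the pattern of Belk and Bux [BB]. Let $A$ be a finite generating set. Choose an integer $r\ge1$ such that the elements of $A^{\pm1}$ have all their breakpoints in $[-r,r]$ and satisfy $|a|,|b|\le r$. Let $\alpha\in F$ be the identity outside $[-r,r]$, with breakpoints at both $-r$ and $r$. Let $t$ be translation by $N=100r$, and put $S=A\cup\{\alpha,t\}$.

For $k\ge1$, put $n=4k+1$, and let $o$ be the product of the commuting elements $t^k\alpha t^{-k}$ and $t^{-k}\alpha t^k$. The vertices
$$x=ot=t^{-k}\alpha t^{2k}\alpha t^{1-k},\qquad y=ot^{-1}=t^k\alpha t^{-2k}\alpha t^{k-1}$$
lie in $B(n)$ and are at distance $2$.

Put $p=(a+b)/(2N)$, so that $p(x)=1$ and $p(y)=-1$. Call the letters other than $t^{\pm1}$ *small*. They change $a/N$, $b/N$ and $p$ by at most $0.01$. Consider a path that starts at $1$ or $x$ and has $E$ small letters. Along it, $a/N$ and $b/N$ stay within $0.01E$ of $p$. If $V$ is the total variation of $p$ along the path, then
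$$\text{length}\ge V+0.99E.\tag{5}$$

Say that the *right lamp* of $g$ is on if $g^{-1}$ has a breakpoint in $[kN+r,\infty)$. Say that the *left lamp* is on if $g^{-1}$ has a breakpoint in $(-\infty,-kN-r]$. Both lamps are off at $1$, and both are on at $x$ and at $y$.

By Lemma 6.1, an edge that switches the right lamp is small and has an end with $b/N\ge k$. An edge that switches the left lamp is small and has an end with $a/N\le-k$. In $B(n)$, both $a/N$ and $b/N$ are within $0.01n\le k/20$ of $p$. So in $B(n)$, a right switch has $p>0$ at both ends, and a left switch has $p<0$ at both ends.

Suppose $g\in B(n)$ has both lamps on. A geodesic from $1$ to $g$ has $E\ge2$ small letters. It visits both $p\ge k-0.01E$ and $p\le-k+0.01E$. By (5),
$$4k+1\ge4k-|p(g)|+0.95E,$$
so $|p(g)|\ge0.9$. Consequently, adjacent vertices of $B(n)$ with both lamps on have the same sign of $p$.

Now take any path from $x$ to $y$ in $B(n)$. Let $g_1$ be its last vertex with both lamps on and $p>0$. Let $g_2$ be the next vertex with both lamps on. Then $p(g_2)<0$, and $g_1,g_2$ are not adjacent.

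The edge leaving $g_1$ switches the right lamp off, and the edge entering $g_2$ switches the left lamp on. Between these edges the right lamp is switched on again. By the choice of $g_2$, the left lamp must have been switched off before that. So the path contains four switches in the order right, left, right, left.

Hence $E\ge4$ and $V\ge8(k-0.01E)-2$. By (5), the length of the path is at least
$$8k-2+0.91E>8k+1.$$
The length is an integer, so it is at least $8k+2=2n$. Thus $c_S(n)=2n$ for every $n=4k+1$ with $k\ge1$. ∎

## References

[AACS] A. Aggarwal, B. Alpern, A. Chandra, M. Snir, *A model for hierarchical memory*, Proc. 19th ACM Symposium on Theory of Computing (1987).

[BB] J. Belk, K.-U. Bux, *Thompson's group F is maximally nonconvex*, Contemp. Math. 372 (2005), 131–146; arXiv:math/0301141.

[BCS] J. Burillo, S. Cleary, M. Stein, *Metrics and embeddings of generalizations of Thompson's group F*, Trans. Amer. Math. Soc. 353 (2001), 1677–1689.

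[C] J. Cannon, *Almost convex groups*, Geom. Dedicata 22 (1987).

[CHST] S. Cleary, S. Hermiller, M. Stein, J. Taback, *Tame combing and almost convexity conditions*, Math. Z. 269 (2011); arXiv:0909.0279.

[CT] S. Cleary, J. Taback, *Thompson's group F is not almost convex*, J. Algebra 270 (2003); arXiv:math/0204249.

[Fa] D. Farley, *Finiteness and CAT(0) properties of diagram groups*, Topology 42 (2003).

[HST1] M. Horak, M. Stein, J. Taback, *Computing word length in alternate presentations of Thompson's group F*, arXiv:0706.3218.

[HST2] M. Horak, M. Stein, J. Taback, *Convexity properties of Thompson's group F*, arXiv:0801.1862; published in 2012 as *A note on convexity properties of Thompson's group F*.

[K] I. Kapovich, *A note on the Poénaru condition*, J. Group Theory 5 (2002), 119–127.

[MS] C. F. Miller III, M. Shapiro, *Solvable Baumslag–Solitar groups are not almost convex*, Geom. Dedicata 72 (1998).

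[St] M. Stein, *Groups of piecewise linear homeomorphisms*, Trans. Amer. Math. Soc. 332 (1992).

Numbered statements in [BB] and [CHST] refer to the arXiv versions.
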